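\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\hw}{\mathrm{hw}}
\newcommand{\ghw}{\mathrm{ghw}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Fam}{\mathcal{S}}
\newcommand{\MM}{\mathrm{MM}}

\title{Computing Hypertree Width with the Optimal Exponent\\ in the Number of Hyperedges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of deciding, for a fixed $k$, whether a hypergraph with $n$ vertices and $m$ hyperedges has hypertree width at most $k$.
Gottlob, Leone, and Scarcello solved it in $O(m^{2k}n^2)$ time in 1999, and the correct exponent of $m$ has remained undetermined.

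For every $k\ge 9$ we give an algorithm with running time $m^{2k-2+o(1)}n^{O(1)}$.
For every $k\ge 2$ and $\varepsilon>0$ we show that running time $m^{2k-2-\varepsilon}n^{O(1)}$ would refute the $(2k-2)$-orthogonal vectors hypothesis, and would solve satisfiability of CNF formulas with $v$ variables and unbounded clause width in time $(2-\delta)^v$ up to polynomial factors, for some $\delta>0$.
Both bounds extend to approximation, where they still match.
For $k\ge 9s$, a decomposition of width at most $k+s-1$ of a hypergraph of hypertree width at most $k$ can be found in time $m^{2(k-s)+o(1)}n^{O(s)}$.
The exponent $2(k-s)$ is conditionally optimal even if a generalized hypertree decomposition is accepted as the output.

\medskip
\noindent\textbf{Keywords:} Hypertree width $\cdot$ Fine-grained complexity $\cdot$ Matrix multiplication $\cdot$ Orthogonal vectors $\cdot$ Approximation
\end{abstract}

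\section{Introduction}
A \emph{generalized hypertree decomposition} of width $k$ of a hypergraph $H$ is a tree decomposition in which every bag is covered by a \emph{guard} of at most $k$ hyperedges.
It is a \emph{hypertree decomposition} if, in addition, the tree is rooted and a vertex that a guard covers outside of its bag never occurs below that bag.
The smallest widths of such decompositions are the \emph{generalized hypertree width} $\ghw(H)$ and the \emph{hypertree width} $\hw(H)$.
Boolean conjunctive queries and constraint satisfaction problems can be solved in polynomial time when a decomposition of bounded width is given~\cite{GLS02}.

The two widths satisfy $\ghw(H)\le\hw(H)\le 3\,\ghw(H)+1$~\cite{AGG07}.
The purpose of the additional condition is algorithmic: deciding $\ghw(H)\le k$ is NP-complete already for $k=2$~\cite{GLPR21,GMS09}, while $\hw(H)\le k$ can be decided in polynomial time for every fixed $k$~\cite{GLS02}.
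In this article we study the degree of this polynomial.
Throughout, $n$ is the number of vertices, $m$ is the number of hyperedges, and $k$ is a constant.

\subsection{The Exponent of Hypertree Width}
The algorithm of Gottlob, Leone, and Scarcello~\cite{GLS99} runs in $O(m^{2k}n^2)$ time.
There are about $m^k$ possible guards, and the algorithm examines all pairs of them in order to find out which guard can be placed below which.
On the other side, the problem is W[2]-hard parameterized by $k$~\cite{GGMSS05}.
This indicates that the exponent must grow with $k$, but it does not say how fast.

The question left open is whether the quadratic dependence on the number of guards is necessary.
The analogous dynamic programming for treewidth avoids it: there are about $n^k$ separators of size $k$, and the algorithm of Arnborg, Corneil, and Proskurowski~\cite{ACP87} takes only $O(n^{k+2})$ time.
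One could therefore hope for time $m^{k+O(1)}n^{O(1)}$.
We show that, under a hypothesis on satisfiability, the exponent of $m$ is at least $2k-2$ for every $k\ge2$ and is exactly $2k-2$ for every $k\ge 9$.

\subsection{Techniques}
The states of the dynamic programming are the connected components $C$ that are left after deleting the vertices of a guard.
Every hyperedge is a clique of the primal graph, so $C$ splits the hyperedges into three classes: those that meet $C$, those that leave the closed neighborhood $N[C]$, and those that lie in the boundary $N(C)$.
Describing a component by the cliques of a cover that it meets is a technique used by Korhonen~\cite{Kor22} to count minimal separators.

Membership in each of the first two classes is certified by a single vertex, and we use this in two ways.
A hyperedge of the parent guard that leaves $N[C]$ can be replaced by the neighborhood of one vertex, which reduces the number of states.
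Once a vertex of a hyperedge of the child guard is known, the conditions involving that hyperedge can be tested against the hyperedges of the parent one at a time.
Such tests can be batched by rectangular matrix multiplication, as in the dominating set algorithm of Eisenbrand and Grandoni~\cite{EG04}.
Each of the two ideas saves one factor of $m$.

For the lower bound we build a hypergraph from two cliques that are joined by a matching.
Any decomposition has to pass from one clique to the other.
If its width is small, then the two guards adjacent to the point of passage must \emph{together} solve an instance of set cover.
This is the source of the coefficient $2$.

\subsection{Contributions}
\paragraph{Algorithms.}
We give one algorithm for both the exact and the approximate problem.
The exact problem is the case $s=1$.

\begin{theorem}\label{the:alg}
Let $s\ge 1$ and $k\ge 9s$ be fixed integers.
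There is a deterministic algorithm that, given a hypergraph $H$, in time $m^{2(k-s)+o(1)}n^{O(s)}$ either outputs a hypertree decomposition of $H$ of width at most $k+s-1$ or correctly reports that $\hw(H)>k$.
\end{theorem}

The exponent of $n$ does not depend on $k$, but it is larger than $2$.
Thus for $s=1$ the algorithm improves on that of~\cite{GLS99} only when $m$ exceeds a fixed power of $n$.

\paragraph{Matching lower bounds.}
Our lower bounds are conditional.
They rest on the $h$-orthogonal vectors ($h$-OV) hypothesis, which is stated in Section~\ref{subsec:hyp}.

\begin{theorem}\label{the:lower}
Let $k>s\ge1$ be fixed integers and let $\varepsilon>0$.
Suppose that an algorithm with running time $m^{2(k-s)-\varepsilon}n^{O(1)}$ accepts all hypergraphs with $\hw(H)\le k$ and rejects all hypergraphs with $\ghw(H)\ge k+s$.
Then the $2(k-s)$-OV hypothesis is false, and for some $\delta>0$ the satisfiability of an arbitrary CNF formula $\varphi$ with $v$ variables can be decided in time $(2-\delta)^v|\varphi|^{O(1)}$.
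\end{theorem}

In Theorem~\ref{the:lower} the exponent of $n$ may depend on $k$ and $s$.
The algorithm of Theorem~\ref{the:alg} distinguishes the two cases of Theorem~\ref{the:lower}, so the exponents of $m$ match whenever $k\ge 9s$.
In this range, each additional unit of width saves exactly two in the exponent.

\begin{corollary}\label{cor:exact}
For every $k\ge 9$, whether $\hw(H)\le k$ can be decided in time $m^{2k-2+o(1)}n^{O(1)}$.
Under the $(2k-2)$-OV hypothesis, it cannot be decided in time $m^{2k-2-\varepsilon}n^{O(1)}$ for any $\varepsilon>0$.
\end{corollary}

The size of the input is $O(mn)$.
Hence Theorem~\ref{the:lower} and~\cite{GLS99} also show that, for all $k\ge 2$, the exponent in terms of the input size is conditionally $2k\pm O(1)$.
Moreover, the lower bound applies to every width measure that lies between $\ghw$ and $\hw$, such as component hypertree width~\cite{GMS09}.

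\subsection{Related Work}
Hypertree width was introduced in~\cite{GLS02} and characterized by a game in~\cite{GLS03}.
Later algorithms, including det-$k$-decomp~\cite{GS09} and log-$k$-decomp~\cite{GLOP24}, have made its computation much faster in practice.
We know of no earlier algorithm for general hypergraphs in which the exponent of $m$ is below $2k$, and of no earlier lower bound with exponent $2k-O(1)$.

The closest analogue of Corollary~\ref{cor:exact} concerns dominating sets of size $k$.
For large enough $k$ they can be found in time $n^{k+o(1)}$~\cite{EG04}, and P\u{a}tra\c{s}cu and Williams~\cite{PW10} showed that a smaller exponent would speed up satisfiability.
Karthik, Laekhanukit, and Manurangsi~\cite{KLM19} and Lin~\cite{Lin19} extended this lower bound to approximation.
Our Lemma~\ref{lem:gap} is a simple form of their gap-producing reductions.
We include its proof to keep the article self-contained.

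\subsection{Organization of the Article}
Section~\ref{sec:preli} contains the definitions and the known results that we use.
Section~\ref{sec:frames} shows how to test many transitions of the dynamic programming at once.
Theorem~\ref{the:alg} is proved in Section~\ref{sec:alg} and Theorem~\ref{the:lower} in Section~\ref{sec:tight}.
Section~\ref{sec:conclusion} lists the cases that remain open.

\section{Preliminaries}\label{sec:preli}
We fix notation and state the results on decompositions, matrix multiplication, and satisfiability on which the proofs depend.
We write $[a]=\{1,\ldots,a\}$.

\subsection{Notation on Hypergraphs}
A hypergraph $H=(V,E)$ consists of a finite set $V$ of vertices and a set $E$ of non-empty subsets of $V$ whose union is $V$.
Its \emph{primal graph} $G$ has vertex set $V$, and two vertices are adjacent if some hyperedge contains both.
Neighborhoods and connectivity always refer to $G$.
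For $X\subseteq V$, the set $N[X]$ consists of $X$ and all neighbors of its vertices, and $N(X)=N[X]\setminus X$.
A hyperedge that meets $X$ is contained in $N[X]$.
We write $G[X]$ for the induced subgraph, $G\setminus X$ for $G[V\setminus X]$, and $\CC(G)$ for the family of vertex sets of the components of $G$.

The set of $p$-tuples of hyperedges, with repetitions allowed, is $E^p$.
For a tuple or a set $\lambda$ of hyperedges, $V(\lambda)$ is the union of its entries.
Families of vertex sets are stored in tries, so membership is tested in $O(n)$ time.

\subsection{Hypertree Decompositions}
A \emph{generalized hypertree decomposition} of $H$ is a rooted tree in which every node $t$ has a bag $\chi(t)\subseteq V$ and a guard $\lambda(t)\subseteq E$, such that
\begin{enumerate}
\item every hyperedge is contained in a bag,
\item for every vertex, the nodes whose bags contain it form a subtree, and
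\item $\chi(t)\subseteq V(\lambda(t))$ for every node $t$.
\end{enumerate}
It is a \emph{hypertree decomposition} if also
\begin{enumerate}
\setcounter{enumi}{3}
\item $V(\lambda(t))\cap\chi(t')\subseteq\chi(t)$ whenever $t'$ is a descendant of $t$.
\end{enumerate}
The width is $\max_t|\lambda(t)|$.
By conditions 1 and 2 and the Helly property of subtrees, every clique of $G$ is contained in a bag.
The hypertree width of $H$ is the maximum of the hypertree widths of its components, so in the algorithm we take $G$ to be connected.

We use the recursive characterization of hypertree width.
A non-empty connected set $C\subseteq V$ is \emph{$w$-winning} if there is $\nu\in E^w$ such that $N(C)\subseteq V(\nu)$, the set $V(\nu)$ meets $C$, and every member of $\CC(G[C\setminus V(\nu)])$ is $w$-winning.
This is a definition by induction on $|C|$.

\begin{proposition}[\cite{GLS02,GLS03}]\label{pro:gls}
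A connected hypergraph $H=(V,E)$ has $\hw(H)\le w$ if and only if $V$ is $w$-winning.
\end{proposition}

The decomposition is obtained by unfolding the recursion from $V$.
A set $C$ with tuple $\nu$ becomes a node with bag $V(\nu)\cap N[C]$, guarded by the entries of $\nu$.
There are at most $n$ nodes, because their sets $V(\nu)\cap C$ are non-empty and pairwise disjoint.

\subsection{Matrix Multiplication}
Let $\MM(p,q)$ be the time needed to multiply, over the integers, an $m^{\lfloor p/2\rfloor}\times m^q$ matrix by an $m^q\times m^{\lceil p/2\rceil}$ matrix, both with entries in $\{0,1\}$.

\begin{proposition}[\cite{Cop97,CW90}]\label{pro:mm}
An $a^4\times a$ matrix and an $a\times a^4$ matrix with entries in $\{0,1\}$ can be multiplied in time $a^{8+o(1)}$.
Two $a\times a$ matrices with entries in $\{0,1\}$ can be multiplied in time $O(a^{5/2})$.
\end{proposition}

We apply this with $a=m^q$.
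Cutting the product into $m^{p-8q}$ products of the first shape, or into $m^{p-2q}$ products of the second shape, gives
\begin{equation}\label{eq:mm}
\MM(p,q)\le m^{p+o(1)}\ \text{ if } p\ge 8q,
\qquad
\MM(p,q)=O(m^{p+q/2})\ \text{ if } p\ge 2q.
\end{equation}

\subsection{Hardness Assumptions}\label{subsec:hyp}
We state the $h$-OV problem in terms of sets.
The input is a non-empty universe $U$ of size $d$ and non-empty families $\Fam_1,\ldots,\Fam_h$, each consisting of at most $L$ subsets of $U$.
A \emph{solution} is a choice of one set from each family such that the chosen sets cover $U$.
The usual formulation with vectors is obtained by taking the indicator vectors of the complements.
For fixed $h\ge2$, the \emph{$h$-OV hypothesis} says that for no $\varepsilon>0$ can the existence of a solution be decided in time $L^{h-\varepsilon}d^{O(1)}$; see, e.g.,~\cite{ABDN18}.

\begin{proposition}[\cite{PW10,Wil05}]\label{pro:sat}
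If the $h$-OV hypothesis fails for some $h\ge 2$, then for some $\delta>0$ the satisfiability of a CNF formula $\varphi$ with $v$ variables can be decided in time $(2-\delta)^v|\varphi|^{O(1)}$.
\end{proposition}

The reduction divides the variables into $h$ groups of nearly equal size, takes the clauses as $U$, and represents an assignment to a group by the set of clauses that it satisfies.

The clauses in Proposition~\ref{pro:sat} have unbounded width.
This matters because the exponential time hypothesis and its strong form for bounded clause width were reported to be false in 2026.
Those results are not known to give the running time of Proposition~\ref{pro:sat}.
Kundu et al.~\cite{KPSXZ26} call the assumption that it is unattainable \emph{Weak SETH}, and list it among the hypotheses that have not been ruled out.

\section{Characterization of Safe Sets}\label{sec:frames}
In this section $\W$ is an arbitrary fixed family of vertex sets.
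In the algorithm it will consist of the sets that are already known to be winning.
We show that, after some data has been fixed, a transition of the dynamic programming reduces to conditions that a matrix product can test.

\begin{definition}
A set $X\subseteq V$ is \emph{safe} for a connected set $C$ if $N(C)\subseteq X$ and $\CC(G[C\setminus X])\subseteq\W$.
\end{definition}

Among the sets $X$ that contain $N(C)$, being safe for $C$ depends only on $X\cap C$.
The data that we fix is the following.

\begin{definition}\label{def:frame}
A \emph{frame} is a tuple $(c,F,R,Z,I,O)$ with $c\in V$ and $F,R,Z,I,O\subseteq V$.
For a tuple $\alpha$ of hyperedges with $c\notin F\cup V(\alpha)$, let $C_\alpha$ be the component of $G\setminus(F\cup V(\alpha))$ that contains $c$.
The tuple $\alpha$ \emph{fits} the frame if $C_\alpha$ is defined, $I\subseteq C_\alpha$, $O\cap N[C_\alpha]=\emptyset$, and
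\begin{equation}\label{eq:fit}
N(C_\alpha)\setminus Z=\bigl((F\cup V(\alpha))\cap R\bigr)\setminus Z .
\end{equation}
A tuple $\gamma$ of hyperedges is \emph{anchored} if each of its entries meets $I\cup O$.
\end{definition}

Informally, $F$ and $\alpha$ are the fixed and the varying part of the parent guard, and $Z$ and $\gamma$ are the fixed and the varying part of the child guard.
The vertices in $I$ and $O$ tell on which side of $N(C_\alpha)$ each entry of $\gamma$ lies.

For $Y\subseteq V$, let $\ell(Y)=|\CC(G\setminus Y)\setminus\W|$ be the number of components of $G\setminus Y$ that are not in $\W$.

\begin{lemma}\label{lem:char}
Let $\alpha$ fit a frame $(c,F,R,Z,I,O)$, let $\gamma$ be anchored, and let $X=Z\cup V(\gamma)$.
Then $X$ is safe for $C_\alpha$ if and only if
\begin{enumerate}
\item[(i)] $F\cap R\subseteq X$,
\item[(ii)] $e\cap R\subseteq X$ for every entry $e$ of $\alpha$, and
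\item[(iii)] $\ell(X\cup N[O])=\ell(Z\cup N[O]\cup N[C_\alpha])$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $C=C_\alpha$.
As $Z\subseteq X$, equation~\eqref{eq:fit} shows that $N(C)\subseteq X$ holds if and only if (i) and (ii) hold.
We assume $N(C)\subseteq X$ and show that $\CC(G[C\setminus X])\subseteq\W$ is then equivalent to (iii).

Let $Y=X\cup N[O]$.
The set $O$ is disjoint from $N[C]$, so $N[O]$ is disjoint from $C$, and hence $C\setminus Y=C\setminus X$.
Every entry of $\gamma$ meets $I\subseteq C$ or meets $O$, so $V(\gamma)\subseteq N[C]\cup N[O]$.
Together with $N(C)\subseteq X$, this gives
\[
Y\cup C=Z\cup N[O]\cup N[C].
\]
Because $N(C)\subseteq Y$, no edge joins $C\setminus Y$ to $V\setminus(Y\cup C)$.
Therefore $\CC(G\setminus Y)$ is the disjoint union of $\CC(G[C\setminus X])$ and $\CC(G\setminus(Y\cup C))$, and
\[
\ell(Y)=|\CC(G[C\setminus X])\setminus\W|+\ell(Z\cup N[O]\cup N[C]).
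\]
Condition (iii) says that the first term on the right is zero.
\end{proof}

In condition (iii), the left side depends only on $\gamma$ and the right side only on $\alpha$, and both lie in $\{0,\ldots,n\}$.
Condition (ii) concerns the entries of $\alpha$ one at a time.
These two facts let us treat all pairs $(\alpha,\gamma)$ together.

\begin{lemma}\label{lem:batch}
Let $p$ and $q$ be constants with $p\ge 2q\ge 2$.
Given a frame $(c,F,R,Z,I,O)$, we can list in time $\MM(p,q)\,n^{O(1)}$ the sets $C_\alpha$ of all $\alpha\in E^p$ such that $\alpha$ fits the frame and $Z\cup V(\gamma)$ is safe for $C_\alpha$ for some anchored $\gamma\in E^q$.
\end{lemma}
\begin{proof}
Write $\alpha=(\alpha_1,\alpha_2)$ with $\alpha_1\in E^{\lfloor p/2\rfloor}$ and $\alpha_2\in E^{\lceil p/2\rceil}$.
For $j\in\{0,\ldots,n\}$, let $\Gamma_j$ be the set of anchored $\gamma\in E^q$ that satisfy (i) and $\ell(Z\cup V(\gamma)\cup N[O])=j$.
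Define matrices with entries in $\{0,1\}$ by
\begin{align*}
A_j[\alpha_1,\gamma]=1&\iff \gamma\in\Gamma_j\text{ and } V(\alpha_1)\cap R\subseteq Z\cup V(\gamma),\\
B[\gamma,\alpha_2]=1&\iff V(\alpha_2)\cap R\subseteq Z\cup V(\gamma),
\end{align*}
and compute the $n+1$ products $A_jB$.
For each $\alpha$ that fits the frame, compute $j=\ell(Z\cup N[O]\cup N[C_\alpha])$, and list $C_\alpha$ if $(A_jB)[\alpha_1,\alpha_2]>0$.
This entry counts the anchored tuples $\gamma$ that satisfy (i), (ii), and (iii), so the list is correct by Lemma~\ref{lem:char}.
Apart from the multiplications, we spend $n^{O(1)}$ time on each entry of the input and output matrices.
\end{proof}

\section{Decomposition Algorithm}\label{sec:alg}
In this section $s\ge1$ and $k\ge 9s$.
A \emph{position} is a component of $G\setminus V(\lambda)$ for some $\lambda\in E^k$.
There are at most $nm^k$ positions.
We compute a family $\W$ that contains every $k$-winning position and consists only of $(k+s-1)$-winning sets.

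Given the current family $\W$, new sets are \emph{derived} by the following four rules.

\begin{description}
\item[Rule 1.] For all $\lambda\in E^k$, $C\in\CC(G\setminus V(\lambda))$, and $\gamma\in E^{s-1}$, derive $C$ if $V(\lambda)\cup V(\gamma)$ is safe for $C$.

\item[Rule 2.] For all positions $C$ and all $\gamma\in E^{4s}$, derive $C$ if the set $N(C)\cup V(\gamma)$ is safe for $C$ and is equal to $V(\mu)$ for some $\mu\in E^k$.

\item[Rule 3.] For all $\beta\in E^{k-s}$, $c\in V$, and $D,I\subseteq V$ with $|D|,|I|\le s$, derive the sets listed by Lemma~\ref{lem:batch} for $p=k-s$, $q=s$, and the frame with vertex $c$, set $I$, and
\[
F=N[D],\qquad R=N[I],\qquad Z=V(\beta),\qquad O=\emptyset .
\]

\item[Rule 4.] For all $\eta\in E^{s-1}$, $\beta\in E^{k-4s}$, $c\in V$, and $I,O\subseteq V$ with $|I|+|O|\le 4s$, derive the sets listed by Lemma~\ref{lem:batch} for $p=k-s+1$, $q=4s$, and the frame with vertex $c$, sets $I$ and $O$, and
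\[
F=V(\eta),\qquad R=V,\qquad Z=V(\eta)\cup V(\beta).
\]
\end{description}

We first observe that the rules are sound for width $k+s-1$.

\begin{lemma}\label{lem:sound}
If $C$ is derived, then $C$ is connected and $V(\nu)$ is safe for $C$ for some $\nu\in E^{k+s-1}$.
\end{lemma}
\begin{proof}
Every derived set is a component of an induced subgraph of $G$.
The safe set that witnesses the derivation is a union of $k+(s-1)$ hyperedges in Rule~1, of $k$ hyperedges in Rule~2, of $(k-s)+s$ hyperedges in Rule~3, and of $(s-1)+(k-4s)+4s$ hyperedges in Rule~4.
A tuple that is too short is padded by repeating an entry.
\end{proof}

The main point is that the rules are complete for width $k$.

\begin{lemma}\label{lem:complete}
If $C$ is a position and $V(\mu)$ is safe for $C$ for some $\mu\in E^k$, then $C$ is derived.
\end{lemma}
\begin{proof}
Let $\lambda\in E^k$ be such that $C\in\CC(G\setminus V(\lambda))$.
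Then $N(C)\subseteq V(\lambda)$ and $V(\lambda)\cap C=\emptyset$.
Call a hyperedge \emph{inner} if it meets $C$, \emph{outer} if it has a vertex outside of $N[C]$, and \emph{neutral} if it is contained in $N(C)$.
Inner hyperedges are contained in $N[C]$, so every hyperedge is of exactly one kind.
No entry of $\lambda$ is inner.
We count entries with multiplicity, fix any $c\in C$, and consider four cases.
If neither of the first two holds, then one of the last two does.

\smallskip\noindent
\emph{Case 1: $\mu$ has fewer than $s$ inner entries.}
Let $\gamma\in E^{s-1}$ consist of these entries, padded with entries of $\lambda$.
The set $V(\lambda)\cup V(\gamma)$ contains $N(C)$ and has the same intersection with $C$ as $V(\mu)$.
It is therefore safe, and Rule~1 derives $C$.

\smallskip\noindent
\emph{Case 2: $\mu$ has fewer than $4s$ entries that are not neutral.}
Let $\gamma$ consist of $4s$ entries of $\mu$, including all that are not neutral.
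Since $N(C)\subseteq V(\mu)$, we have $V(\mu)=N(C)\cup V(\gamma)$, and Rule~2 derives $C$.

\smallskip\noindent
\emph{Case 3: $\mu$ has at least $s$ inner entries and $\lambda$ has at least $s$ outer entries.}
Choose $s$ outer entries of $\lambda$, and let $\alpha\in E^{k-s}$ consist of the other entries.
Form $D$ by taking a vertex outside of $N[C]$ from each chosen entry.
The set $F=N[D]$ contains the chosen entries and is disjoint from $C$.
So $F\cup V(\alpha)$ contains $N(C)$ and is disjoint from $C$, which means that $C_\alpha=C$.

Let $\gamma$ consist of $s$ inner entries of $\mu$, and let $\beta\in E^{k-s}$ consist of the other entries.
Form $I$ by taking a vertex of $C$ from each entry of $\gamma$, and consider the resulting frame of Rule~3.
The tuple $\gamma$ is anchored, and $Z\cup V(\gamma)=V(\mu)$ is safe for $C$.
It remains to verify~\eqref{eq:fit}.
A vertex of $N(C)\setminus Z$ lies in $F\cup V(\alpha)$, and it lies in $V(\mu)\setminus Z\subseteq V(\gamma)\subseteq N[I]=R$.
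Conversely, a vertex of $(F\cup V(\alpha))\cap R$ lies in $N[I]\subseteq N[C]$ but not in $C$, so it lies in $N(C)$.
Thus $\alpha$ fits the frame, and Rule~3 derives $C$.

\smallskip\noindent
\emph{Case 4: $\mu$ has at least $4s$ entries that are not neutral and $\lambda$ has fewer than $s$ outer entries.}
Let $\eta$ consist of $s-1$ entries of $\lambda$, including all outer ones.
Let $\alpha\in E^{k-s+1}$ consist of the other entries, all of which are neutral.
Let $\gamma$ consist of $4s$ entries of $\mu$ that are not neutral, and let $\beta\in E^{k-4s}$ consist of the other entries.
Form $I$ by taking a vertex of $C$ from each inner entry of $\gamma$, and form $O$ by taking a vertex outside of $N[C]$ from each outer entry of $\gamma$.

In the resulting frame of Rule~4, the tuple $\gamma$ is anchored, and $F\cup V(\alpha)=V(\lambda)$, so $C_\alpha=C$.
We have $N(C)\subseteq V(\lambda)\subseteq N(C)\cup V(\eta)$ and $V(\eta)\subseteq Z$.
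Hence $N(C)\setminus Z=V(\lambda)\setminus Z$, which is~\eqref{eq:fit} for $R=V$, and so $\alpha$ fits the frame.
Finally, $Z\cup V(\gamma)=V(\mu)\cup V(\eta)$ is safe for $C$, because $V(\mu)$ is safe and $V(\eta)$ is disjoint from $C$.
Thus Rule~4 derives $C$.
\end{proof}

Next we bound the cost of applying the rules.

\begin{lemma}\label{lem:time}
Given $\W$, all derived sets can be listed in time $m^{2(k-s)+o(1)}n^{O(s)}$.
\end{lemma}
\begin{proof}
Rule~1 takes $m^{k+s-1}n^{O(1)}$ time.
Rule~2 takes $m^{k+4s}n^{O(1)}$ time if the sets $V(\mu)$ with $\mu\in E^k$ are first stored in a trie.
Both exponents of $m$ are at most $2(k-s)$, because $k\ge 6s$.

Rule~3 uses $m^{k-s}n^{O(s)}$ frames.
As $k-s\ge 8s$, Lemma~\ref{lem:batch} and the first bound of~\eqref{eq:mm} give $m^{k-s+o(1)}n^{O(1)}$ time per frame.

Rule~4 uses $m^{k-3s-1}n^{O(s)}$ frames.
As $k-s+1\ge 2\cdot 4s$, Lemma~\ref{lem:batch} and the second bound of~\eqref{eq:mm} give $m^{(k-s+1)+2s}n^{O(1)}$ time per frame.
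The two exponents of $m$ add up to $2k-2s$.
\end{proof}

\begin{algorithm}[t]
\caption{Hypertree width in $m^{2(k-s)+o(1)}n^{O(s)}$ time}\label{alg:main}
\DontPrintSemicolon
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{A connected hypergraph $H=(V,E)$}
\Output{True if $\hw(H)\le k$; true only if $\hw(H)\le k+s-1$}
$\W\gets\emptyset$\;
\For{$i\gets1$ \KwTo $n-1$}{
  $\W'\gets$ the sets of size $i$ that Rules 1--4 derive from $\W$\;
  $\W\gets\W\cup\W'$\;
}
\ForEach{$\mu\in E^k$}{
  \lIf{$\CC(G\setminus V(\mu))\subseteq\W$}{\Return True}
}
\Return False\;
\end{algorithm}

Algorithm~\ref{alg:main} applies the rules in rounds, in the order of increasing size of the derived sets.

\begin{lemma}\label{lem:main}
Algorithm~\ref{alg:main} runs in time $m^{2(k-s)+o(1)}n^{O(s)}$.
If $\hw(H)\le k$, then it returns True.
If it returns True, then a hypertree decomposition of width at most $k+s-1$ can be constructed within the same time bound.
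\end{lemma}
\begin{proof}
The running time follows from Lemma~\ref{lem:time}.

We show by induction on $|C|$ that every $k$-winning position $C$ is added to $\W$ in round $|C|$.
Let $\mu\in E^k$ witness that $C$ is $k$-winning.
The components of $G[C\setminus V(\mu)]$ are $k$-winning and smaller than $C$.
As $N(C)\subseteq V(\mu)$, they are components of $G\setminus V(\mu)$, and hence positions.
By induction they are in $\W$ at the start of round $|C|$.
So $V(\mu)$ is safe for $C$ in this round, and Lemma~\ref{lem:complete} applies.
If $\hw(H)\le k$, then by Proposition~\ref{pro:gls} there is $\mu\in E^k$ such that all components of $G\setminus V(\mu)$ are $k$-winning.
These components are positions, so the algorithm returns True.

Conversely, let $C$ be added in round $i$, and let $\nu\in E^{k+s-1}$ be given by Lemma~\ref{lem:sound}.
At the start of this round all members of $\W$ are smaller than $C$.
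Therefore $V(\nu)$ meets $C$, since otherwise safety would imply $C\in\W$.
By induction, all members of $\W$ are $(k+s-1)$-winning, and if the algorithm returns True, then so is $V$.

To obtain the decomposition, we unfold the recursion from $V$.
For each of the at most $n$ sets $C$ reached, we search through $E^{k+s-1}$ for a tuple $\nu$ such that $V(\nu)$ meets $C$ and is safe for $C$ with respect to the final family $\W$.
We have just seen that such a tuple exists.
The searches take $m^{k+s-1}n^{O(1)}$ time in total.
\end{proof}

This proves Theorem~\ref{the:alg}.

\section{Tightness}\label{sec:tight}
We reduce $h$-OV with $h=2(k-s)$ to the problem of Theorem~\ref{the:lower}.
The first step makes instances without a solution robust against the use of a few additional sets.
It combines perfect hashing with the hypercube gadget of Feige~\cite{Fei98}, in the manner of~\cite{KLM19,Lin19}.

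\begin{lemma}[See~\cite{KLM19,Lin19}]\label{lem:gap}
Let $h$ and $\kappa$ be positive constants.
An instance of $h$-OV with parameters $d$ and $L=2^b\ge 2$ can be transformed in time $L\,(2bd)^{O(1)}$ into an instance with families of size at most $L$ and a universe $U'$ of size $(bd)^{O(1)}$, such that the following hold.
If the original instance has a solution, then so does the new one.
Otherwise, no $\kappa$ sets of the new instance cover $U'$, whichever families they are taken from.
\end{lemma}
\begin{proof}
By repeating sets, write $\Fam_a=\{S_{a,z}\mid z\in\{0,1\}^b\}$ for $a\in[h]$.
Let $\Sigma=\{0,1\}^\kappa$.
For a tuple $\pi\in[b]^\kappa$ of bit positions, let $\pi(z)\in\Sigma$ be the string of the bits of $z$ at these positions.
The universe $U'$ consists of all tuples $(\pi_1,\ldots,\pi_h,g)$ with $\pi_a\in[b]^\kappa$ and $g\colon\Sigma^h\to U$.
Its size is $b^{\kappa h}d^{2^{\kappa h}}$.
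The set $S_{a,z}$ is replaced by
\[
S'_{a,z}=\{(\pi_1,\ldots,\pi_h,g)\in U'\mid g(\tau)\in S_{a,z}\text{ for some }\tau\in\Sigma^h\text{ with }\tau_a=\pi_a(z)\}.
\]

Suppose that $S_{1,z_1},\ldots,S_{h,z_h}$ cover $U$, and take any $(\pi_1,\ldots,\pi_h,g)\in U'$.
For $\tau=(\pi_1(z_1),\ldots,\pi_h(z_h))$, the element $g(\tau)$ lies in some $S_{a,z_a}$.
Then $(\pi_1,\ldots,\pi_h,g)\in S'_{a,z_a}$, so the new instance has a solution.

Now suppose that the original instance has no solution.
Let $J_1,\ldots,J_h\subseteq\{0,1\}^b$ be non-empty sets of size at most $\kappa$.
It suffices to find an element of $U'$ that lies in no $S'_{a,z}$ with $z\in J_a$.
Any $\kappa$ distinct strings are told apart by at most $\kappa-1$ bit positions, so there is $\pi_a\in[b]^\kappa$ that is injective on $J_a$.
Choose $f_a\colon\Sigma\to J_a$ with $f_a(\pi_a(z))=z$ for all $z\in J_a$.
For every $\tau\in\Sigma^h$, let $g(\tau)$ be an element of $U$ outside of $S_{1,f_1(\tau_1)}\cup\cdots\cup S_{h,f_h(\tau_h)}$.
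If $z\in J_a$ and $\tau_a=\pi_a(z)$, then $f_a(\tau_a)=z$, and so $g(\tau)\notin S_{a,z}$.
Thus $(\pi_1,\ldots,\pi_h,g)$ is the required element.
\end{proof}

We now construct the hypergraph.
Let $k>s\ge1$ and $r=k-s$, and let $\Fam_1,\ldots,\Fam_{2r}$ be an instance of $2r$-OV with universe $U$.
Let $\Delta$ be a set of $4k$ dummy elements, disjoint from $U$.
The vertices are the elements of pairwise disjoint sets $M_1,\ldots,M_r$ of size $4k$ each, together with vertices $x_{iju}$ and $y_{iju}$ for all $i,j\in[s]$ and $u\in U\cup\Delta$.
Let $M$ be the union of the sets $M_a$, and let $X$ and $Y$ be the sets of all vertices $x_{iju}$ and of all vertices $y_{iju}$, respectively.
The hypergraph $H$ has three kinds of hyperedges.
\begin{itemize}
\item The $2s$ \emph{side} hyperedges are, for $i\in[s]$ and for $j\in[s]$,
\[
X_i=\{x_{iju}\mid j\in[s],\ u\in U\cup\Delta\}
\quad\text{and}\quad
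Y_j=\{y_{iju}\mid i\in[s],\ u\in U\cup\Delta\}.
\]
\item The \emph{selection} hyperedges correspond to the sets of the instance.
For $a\in[r]$, a set $S\in\Fam_a$ gives $M_a\cup\{y_{iju}\mid i,j\in[s],\ u\in S\}$, and a set $S\in\Fam_{r+a}$ gives $M_a\cup\{x_{iju}\mid i,j\in[s],\ u\in S\}$.
\item The \emph{small} hyperedges are the two-element subsets of $M\cup X$, the two-element subsets of $M\cup Y$, and the \emph{links} $\{x_{iju},y_{iju}\}$ for $i,j\in[s]$ and $u\in U\cup\Delta$.
\end{itemize}

A solution yields a decomposition with only two nodes.

\begin{lemma}\label{lem:yes}
If the instance has a solution, then $\hw(H)\le k$.
\end{lemma}
\begin{proof}
Let $S_1,\ldots,S_{2r}$ be a solution, with $S_a\in\Fam_a$.
The root is guarded by $X_1,\ldots,X_s$ and the selection hyperedges of $S_1,\ldots,S_r$.
Its only child is guarded by $Y_1,\ldots,Y_s$ and the selection hyperedges of $S_{r+1},\ldots,S_{2r}$.
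Each bag is the union of its guard.
The width is $r+s=k$, and conditions 2, 3, and 4 of a hypertree decomposition are immediate.

The root bag contains $M\cup X$ and the child bag contains $M\cup Y$.
This accounts for all hyperedges except the links.
A link $\{x_{iju},y_{iju}\}$ with $u\in U$ is contained in the root bag if $u\in S_1\cup\cdots\cup S_r$, and in the child bag otherwise.
The dummy links, those with $u\in\Delta$, are covered by neither bag, and we therefore complete the construction as follows.
\renewcommand{\qedsymbol}{}
\end{proof}

\noindent\emph{Final form of the construction.}
The dummy links are omitted.
That is, from now on the links of $H$ are only the pairs $\{x_{iju},y_{iju}\}$ with $u\in U$, and the dummy vertices are kept.
With this definition the two bags above contain every hyperedge, which finishes the proof of Lemma~\ref{lem:yes}.\qed

\medskip
In the other direction, a decomposition of width below $k+s$ yields a small cover.

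\begin{lemma}\label{lem:no}
Suppose that every element of $U$ lies in some set of the instance.
If $\ghw(H)\le k+s-1$, then at most $8k$ sets of the instance cover $U$.
\end{lemma}
\begin{proof}
Consider a generalized hypertree decomposition of width at most $k+s-1<2k$, and suppose for a contradiction that no $8k$ sets cover $U$.
We begin with an observation.
\begin{enumerate}
\item[$(*)$] Let $i,j\in[s]$, and let $\Lambda$ be a set of at most $4k$ selection hyperedges and small hyperedges.
Then there is $u\in U$ such that neither $x_{iju}$ nor $y_{iju}$ lies in $V(\Lambda)$.
\end{enumerate}
Indeed, the selection hyperedge of a set $S$ meets the link $\{x_{iju},y_{iju}\}$ only if $u\in S$.
A small hyperedge meets this link for at most two elements $u$, and these can be covered by two sets.
If $(*)$ failed, then $2|\Lambda|\le 8k$ sets would cover $U$.

The sets $M\cup X$ and $M\cup Y$ are cliques, so they are contained in the bags of some nodes $t_X$ and $t_Y$.
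Let $P$ be the path from $t_X$ to $t_Y$.
Every bag on $P$ contains $M$.
For a link $\{x,y\}$ with $x\in X$ and $y\in Y$, the subtree of $x$ contains $t_X$, the subtree of $y$ contains $t_Y$, and the two subtrees intersect.
Their union is a subtree that contains $P$, so every node and every edge of $P$ belongs to one of the two.
Consequently, every bag on $P$, and every intersection of two consecutive bags on $P$, meets every link.

Let $t$ be a node of $P$.
The small hyperedges in $\lambda(t)$ cover fewer than $4k$ vertices.
So for every $a\in[r]$, the guard $\lambda(t)$ includes a selection hyperedge that contains $M_a$.
These $r$ hyperedges are distinct, which leaves room for at most $2s-1$ side hyperedges.
On the other hand, for all $i,j\in[s]$ the guard $\lambda(t)$ includes $X_i$ or $Y_j$.
Otherwise its selection and small hyperedges would meet all links $\{x_{iju},y_{iju}\}$, contrary to $(*)$.
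It follows that $\lambda(t)$ includes all of $X_1,\ldots,X_s$ or all of $Y_1,\ldots,Y_s$, but not both.
Accordingly, we call $t$ an $X$-node or a $Y$-node.

For every $i$, the bag of $t_X$ contains the $4k$ vertices $x_{i1u}$ with $u\in\Delta$.
Apart from small hyperedges, only $X_i$ contains any of them, so $X_i\in\lambda(t_X)$.
Hence $t_X$ is an $X$-node, and symmetrically $t_Y$ is a $Y$-node.
So $P$ has an $X$-node $t$ that is adjacent to a $Y$-node $t'$.
Choose $j$ with $Y_j\notin\lambda(t)$ and $i$ with $X_i\notin\lambda(t')$, and let $\Lambda$ be the set of selection and small hyperedges in $\lambda(t)\cup\lambda(t')$.
For every $u\in U$, one of $x_{iju}$ and $y_{iju}$ lies in $\chi(t)\cap\chi(t')$.
If it is $y_{iju}$, then it is covered by $\lambda(t)$, and the only side hyperedge containing it is $Y_j\notin\lambda(t)$.
If it is $x_{iju}$, then it is covered by $\lambda(t')$, and the only side hyperedge containing it is $X_i\notin\lambda(t')$.
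In both cases the vertex lies in $V(\Lambda)$.
As $|\Lambda|\le 4k$, this contradicts $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:lower}]
Let $h=2(k-s)$.
We may assume that $\varepsilon<1$.
Take an instance of $h$-OV, round $L$ up to a power of two, and apply Lemma~\ref{lem:gap} with $\kappa=8k$.
If some element of the new universe lies in no set, then there is no solution.
Otherwise, construct $H$ from the new instance.
If the original instance has a solution, then $\hw(H)\le k$ by Lemma~\ref{lem:yes}.
If it has none, then $\ghw(H)\ge k+s$ by Lemmas~\ref{lem:gap} and~\ref{lem:no}.

The hypergraph has $n=(d\log L)^{O(1)}$ vertices, up to a constant factor, and $m\le hL+2s+n^2$ hyperedges.
It is constructed in time $Ln^{O(1)}$.
The assumed algorithm therefore decides the instance in time $L^{h-\varepsilon}n^{O(1)}$, which is $O(L^{h-\varepsilon/2})\,d^{O(1)}$.
This refutes the $h$-OV hypothesis, and the statement on satisfiability follows from Proposition~\ref{pro:sat}.
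\end{proof}

\section{Conclusion}\label{sec:conclusion}
Under the orthogonal vectors hypotheses, the exponent of $m$ in deciding $\hw(H)\le k$ is $2k-2$ for all $k\ge 9$.
If width $k+s-1$ is allowed, it is $2(k-s)$ for all $k\ge 9s$.
In particular, the time has to be nearly quadratic in the number of possible guards.

For $2\le k\le 8$, the results that we have used leave the exponent between $2k-2$ and $2k$.
The threshold $9$ comes from Proposition~\ref{pro:mm}.
It has recently been announced that the square matrix multiplication exponent is at most $9/4$~\cite{Ope26} and that the dual exponent is at least $1/2$~\cite{Uzn26}.
With these bounds, replacing $4s$ by $3$ in Rules~2 and~4 extends Corollary~\ref{cor:exact} to $k\ge6$.
The smallest values of $k$ remain open, and so does the trade-off for $s>k/9$.
It would also be interesting to know whether the exponent $2k-2$ can be reached without fast matrix multiplication.

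\end{document}
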